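\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lm}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}

\begin{document}
\title[A law of the iterated logarithm for recurrence]{A law of the iterated logarithm for recurrence in exponentially mixing dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B20, 37A25, 60F15}
\keywords{recurrence, strong dynamical Borel--Cantelli lemma, law of the iterated logarithm, exponential mixing.}

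\begin{abstract}
Let $([0,1]^d,T,\mu)$ be exponentially mixing for hyperrectangles, with $\mu$ possibly singular. Given hyperrectangles $R_n$ centred at the origin, let $S_N(x)$ count the $n\le N$ with $T^nx\in R_n+x$, and let $\Psi_N(x)=\sum_{n\le N}\mu(R_n+x)$. Under mild regularity of $T$, and for any sequence $R_n$ shrinking to the origin, we prove that
\[
\limsup_{N\to\infty}\frac{\pm(S_N(x)-\Psi_N(x))}{\sqrt{2\Psi_N(x)\log\log\Psi_N(x)}}=1
\]
for almost every $x$ at which $\Psi_N(x)$ diverges. Some regularity is necessary. Mixing alone forces infinitely many returns when $\Psi_N(x)$ is not $o(\log^*N)$, and we show that this threshold is sharp, even for Lebesgue measure on the interval. This disproves two statements proposed by Huang, Li and Velani.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a Borel map of a separable metric space which preserves a probability measure $\mu$. Poincar\'e's theorem guarantees that almost every orbit comes back arbitrarily close to its starting point, and Boshernitzan \cite{Bos} was the first to attach a rate to these returns. Given radii $r_n$, one may ask whether $T^nx\in B(x,r_n)$ for infinitely many $n$ and, if so, for how many $n\le N$. Zero-one laws answering the first question are called \emph{dynamical Borel--Cantelli lemmas}; see \cite{HeLiao,HLSW,KKP}. Asymptotic formulas answering the second are called \emph{strong dynamical Borel--Cantelli lemmas}. Persson \cite{Per} and Rodriguez Sponheimer \cite{Spo23} proved such formulas for targets that shrink regularly and not too fast. He \cite{He} removed these restrictions for a class of absolutely continuous measures.

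To state his result, equip $[0,1]^d$ with the maximum norm and write $\lm^d$ for Lebesgue measure. A \emph{hyperrectangle} is a product of $d$ intervals of any type, possibly degenerate or empty. For a sequence $\br_n=(r_{n,1},\dots,r_{n,d})\in(\R_{\ge0})^d$, put $R(x,\br_n)=\prod_i[x_i-r_{n,i},x_i+r_{n,i}]$ and
\[
S_N(x)=\sum_{n=1}^N\one_{R(x,\br_n)}(T^nx),\qquad \Psi_N(x)=\sum_{n=1}^N\mu\big(R(x,\br_n)\big).
\]
The hypotheses of \cite{He} are as follows. Correlations decay exponentially for H\"older functions against $L^1(\mu)$ (I), and $\mu$ has a density $h\in L^q(\lm^d)$ with $q>1$ (II). Moreover, there are countably many disjoint open sets $U_i$, whose closures cover the cube, and constants $L,\alpha,\beta_1,\beta_2>0$ such that:
\begin{itemize}
\item[(III)] $|Tx-Ty|\ge L|x-y|$ whenever $x$ and $y$ lie in the same $\overline{U_i}$;
\item[(IV)] the $\varepsilon$-neighbourhood of $\partial U_i$ has volume $O(\varepsilon^\alpha)$, uniformly in $i$;
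\item[(V)] for $0<r<1$, all but $O(r^{-\beta_1})$ of the $U_i$ lie in a set of volume $O(r^{\beta_2})$.
\end{itemize}
We include in (III) the continuity of $T$ on each $U_i$, which is used tacitly in the proof of \cite[Lemma 2.4]{He}.

\begin{thm}[{\cite[Theorem 1.2]{He}}]\label{t:He}
Assume {\rm(I)--(V)}, and let $\Gamma_N=\sum_{n\le N}2^dr_{n,1}\cdots r_{n,d}$. If $\Gamma_N$ is bounded, then so is $S_N(x)$ for $\mu$-almost every $x$. If $\Gamma_N\to\infty$ and $|\br_n|\to0$, then $S_N(x)/\Gamma_N\to h(x)$ for $\mu$-almost every $x$.
\end{thm}

Later work has produced the error term $O(\Psi_N^{1/2}\log^{3/2+\varepsilon}\Psi_N)$ in several settings. Levesley, Li, Simmons and Velani \cite{LLSV} obtained it for piecewise linear maps and Lebesgue measure. For balls of prescribed measure, Persson and Rodriguez Sponheimer \cite{PS} obtained it from $3$-fold mixing and a short returns hypothesis, and Huang, Li and Velani \cite{HLV} obtained it for Gibbs measures on self-conformal sets. The last paper also treats fixed radii when the Gibbs measure is equivalent to Hausdorff measure. Limit laws in distribution are proved in \cite{Spo25}. For targets that do not depend on $x$, almost sure invariance principles are known under growth assumptions on the variance \cite{HNTV,Spo25}. We are not aware of a law of the iterated logarithm for $S_N$.

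It is proposed in \cite{HLV}, and again in the survey \cite{Survey}, that exponential mixing alone should give both the counting formula (``Claim T'') and the zero-one law (``Claim 0-1''), at least for Ahlfors regular measures. The zero-one law had been left open earlier by Kirsebom, Kunde and Persson \cite{KKP}. For interval maps they proved full measure when $\limsup_N\sum_{c\log N\le n\le N}r_n=\infty$ for every $c>0$.

We determine the exact size of the error term, and we determine how far mixing alone can go. Let $\exp_K$ be the $K$-fold iterate of $\exp$, and let $\log^*N$ be the number of times $\log$ must be applied to $N$ to reach a value at most $1$. Let $\mathsf N(m)$ be the least $M\in\N\cup\{\infty\}$ with the following property: for every $1\le n\le m$ and every hyperrectangle $R$, some union $W$ of at most $M$ hyperrectangles satisfies $\mu(W\triangle T^{-n}R)\le1/m$. Note that $\mathsf N$ is non-decreasing. We use three conditions.

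\smallskip
\noindent\textit{Condition A}. (Exponential mixing) There are $C_0,\tau>0$ such that, for all hyperrectangles $R$, Borel sets $F$ and $n\ge1$,
\[
|\mu(R\cap T^{-n}F)-\mu(R)\mu(F)|\le C_0e^{-\tau n}\mu(F).
\]

\noindent\textit{Condition B}. There is $K\in\N$ such that $\mathsf N(m)\le\exp_K(m)$ for all $m$.

\smallskip
\noindent\textit{Condition C}. There is $K\in\N$ such that $\mathsf N(m)\le\exp(m^K)$ for all $m\ge2$. In addition, $\mu$ has no atoms and $T$ is continuous at $\mu$-almost every point.

\begin{rem}
(1) Condition A follows from (I) and (II) by \cite[Lemma 2.3]{He}. For $d=1$ it is the mixing hypothesis of \cite{HLV,Survey}. In that case it follows from exponential decay of correlations for $BV$ against $L^1$, which holds for many singular equilibrium states \cite{LSV}.

(2) Condition C implies Condition B. By Lemma \ref{l:examples} below, Condition C follows from (II)--(V). It also holds for every interval map with a non-atomic invariant measure and a finite entropy partition into intervals of monotonicity. Thus Conditions A and C hold for the Gauss map, $\beta$-transformations and expanding toral endomorphisms.
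\end{rem}

\begin{thm}\label{t:main}
Suppose that Conditions A and B hold, and let $\{\br_n\}$ be any sequence. For $\mu$-almost every $x$, if $\Psi_N(x)$ is bounded then so is $S_N(x)$, and otherwise
\begin{equation}\label{eq:big-O}
S_N(x)=\Psi_N(x)+O\Big(\sqrt{\Psi_N(x)\log\log\Psi_N(x)}\Big).
\end{equation}
If moreover Condition C holds and $|\br_n|\to0$, then for $\mu$-almost every $x$ with $\Psi_N(x)\to\infty$, and for both choices of sign,
\begin{equation}\label{eq:LIL}
\limsup_{N\to\infty}\frac{\pm\big(S_N(x)-\Psi_N(x)\big)}{\sqrt{2\Psi_N(x)\log\log\Psi_N(x)}}=1.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{t:main} contains Theorem \ref{t:He}. Indeed, for $h\in L^q$ with $q>1$, the strong maximal function of $h$ is finite almost everywhere, and the averages of $h$ over hyperrectangles shrinking to $x$ tend to $h(x)$ almost everywhere \cite{JMZ}. The first fact gives $\Psi_N(x)=O_x(\Gamma_N)$. The second gives $\Psi_N(x)\sim h(x)\Gamma_N$ in the divergence case. In general, Theorem \ref{t:main} requires no density, no Frostman or annulus estimate, no short returns estimate and no lower bound on the radii. The series $\Psi_N(x)$ may converge at some points and diverge at others.
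\end{rem}

The next two theorems describe what happens without Condition B.

\begin{thm}\label{t:mixing}
Suppose that Condition A holds. For any sequence $\{\br_n\}$ and $\mu$-almost every $x$, the following hold.
\begin{enumerate}
\item If $\Psi_N(x)$ is bounded, then so is $S_N(x)$.
\item With $\Lambda_N=\log^*N\cdot\log(\Psi_N(x)+\log^*N+2)$,
\[
S_N(x)=\Psi_N(x)+O\big(\sqrt{\Psi_N(x)\Lambda_N}+\Lambda_N\big).
\]
In particular, $S_N(x)\sim\Psi_N(x)$ if $\Psi_N(x)\ge(\log^*N)^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $N$.
\item If $\limsup_N\Psi_N(x)/\log^*N>0$, or if $\limsup_N(\Psi_N(x)-\Psi_{\lfloor\log N\rfloor}(x))>0$, then $S_N(x)\to\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:example}
Let $g(N)\to\infty$ with $g(N)=o(\log^*N)$. There are a Borel map $T$ of $[0,1]$, which preserves $\lm^1$ and is continuous outside the dyadic rationals, and a non-increasing sequence $r_n\to0$ such that:
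\begin{enumerate}
\item $\lm^1(I\cap T^{-n}F)=\lm^1(I)\lm^1(F)$ for every $n$, every dyadic interval $I$ of length $2^{-n}$ and every Borel set $F$;
\item $\sum_{n\le N}r_n\ge g(N)$ for all large $N$;
\item almost every $x$ satisfies $|T^nx-x|\le r_n$ for only finitely many $n$.
\end{enumerate}
\end{thm}

\begin{rem}
Property (1) is the independence property of the doubling map. Approximating a function by its dyadic averages, one sees that it implies Condition A and exponential decay of correlations for H\"older or $BV$ functions against $L^1$. Hence Claim T and Claim 0-1 are false, the question of \cite{KKP} has a negative answer, and $\log^*N$ is the exact threshold in Theorem \ref{t:mixing}(3). On the other hand, Theorem \ref{t:main} shows that both claims hold on the interval, for arbitrary measures, once Condition B is added. We do not treat Euclidean balls in dimension $d\ge2$, nor the invertible systems covered by \cite{PS}.
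\end{rem}

\begin{rem}
Freezing the centre of the target on small cells is the starting point of \cite{KKP,HeLiao,He,LLSV}. These papers then estimate pair correlations, whereas we estimate Laplace transforms. We also use several classical tools: bracketing by quantiles, Bernstein's blocks and gaps, coupling in the manner of Berbee \cite{Berbee}, dyadic chaining, Cram\'er's tilting, and markers as in finitary coding.
\end{rem}

\section{Correlations of returns with a frozen centre}

We write $f\ll g$ for $f=O(g)$. Implied constants depend only on the system, except in almost sure estimates, where they may also depend on the sample point and on the parameters that have been fixed. We assume Condition A in this section. By linearity and monotone convergence it gives, for Borel $g\ge0$,
\begin{equation}\label{eq:mix}
\Big|\int(\one_R-\mu(R))\,g\circ T^n\dif\mu\Big|\le C_0e^{-\tau n}\int g\dif\mu.
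\end{equation}

Choose at most $M$ points on each axis, split the axis into these points and the complementary open intervals, and take products. We call the resulting partition of the cube a \emph{grid with $M$ cuts}. It has at most $(2M+1)^d$ cells, all of them hyperrectangles.

For a finitely valued function $H$ on $([0,1]^d,\mu)$, let $\beta(H,u)$ be the total variation distance between the law of $(H(x),T^ux)$ and the product of its marginals. If $H$ is constant on the cells of a grid $\cQ$, then summing Condition A over the cells gives
\begin{equation}\label{eq:beta}
\beta(H,u)\le C_0\,\#\cQ\,e^{-\tau u}.
\end{equation}

\begin{lem}\label{l:freeze}
There are grids $\cQ_n$ with $2n^3$ cuts, each refining the previous one, and hyperrectangles $B_n(x)\subset R(x,\br_n)$, depending only on the cell of $\cQ_n$ containing $x$, with the following property. Put
\[
\xi_n(x)=\one_{B_n(x)}(T^nx),\qquad q_n(x)=\mu(B_n(x)).
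\]
For almost every $x$, we have $\xi_n(x)=\one_{R(x,\br_n)}(T^nx)$ for all large $n$, and the series $\sum_n(\mu(R(x,\br_n))-q_n(x))$ converges.

If Condition C holds and $|\br_n|\to0$, we can also arrange that, for some non-decreasing integers $\ell_n\to\infty$ and all $x$ and $n$,
\begin{equation}\label{eq:sparse}
q_n(x)\le e^{-\tau\ell_n},\qquad B_m(x)\cap T^{-(n-m)}B_n(x)=\emptyset\quad\text{whenever }0<n-m\le\ell_n.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_i$ be the $i$th marginal of $\mu$. Split $\R$ into the quantiles
\[
c_j=\inf\{t:\mu_i((-\infty,t])\ge j/n^2\}\qquad(1\le j\le n^2)
\]
and the complementary open intervals. Each of these open intervals has $\mu_i$-measure at most $n^{-2}$. Let $I_i^-$ be the union of the pieces contained in $[x_i-r_{n,i},x_i+r_{n,i}]$, and let $I_i^+$ be the union of the pieces meeting it. Set $B_n(x)=\prod_iI_i^-$ and $B_n^+(x)=\prod_iI_i^+$. Then
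\[
B_n(x)\subset R(x,\br_n)\subset B_n^+(x),\qquad\mu(B_n^+(x)\setminus B_n(x))\le2dn^{-2}.
\]
Both sets depend only on the position of each $x_i$ relative to the points $c_j\pm r_{n,i}$. Let $\cQ_n$ be the grid with these cuts and those of $\cQ_{n-1}$. It has at most $(5n^3)^d$ cells, so by \eqref{eq:beta},
\[
\mu\{x:T^nx\in B_n^+(x)\setminus B_n(x)\}\le2dn^{-2}+C_0(5n^3)^de^{-\tau n}.
\]
This is summable, and the first assertion follows.

Now assume Condition C and $|\br_n|\to0$. The system is mixing and has no atoms, so almost every $x$ is non-periodic. Also, every iterate of $T$ is continuous at almost every $x$. For such $x$ and fixed $\ell$, property \eqref{eq:sparse} with $\ell$ in place of $\ell_n$ holds for all $n\ge n(\ell,x)$. Choose $N_1<N_2<\cdots$ with $\mu\{x:n(\ell,x)>N_\ell\}\le2^{-\ell}$. Put $\ell_n=\ell$ for $N_\ell\le n<N_{\ell+1}$, and $\ell_n=0$ for $n<N_1$. Then, for almost every $x$, \eqref{eq:sparse} fails for only finitely many $n$. Whether it fails depends only on the cell of $\cQ_n$. Replace $B_n(x)$ by $\emptyset$ whenever it does.
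\end{proof}

When the additional hypotheses are not assumed we put $\ell_n=0$, so that \eqref{eq:sparse} always holds. We write $\eta_n=e^{-\tau\ell_n/2}$.

Let $Q_u(x)$ be the cell of $\cQ_{\lfloor e^{\sqrt u}\rfloor}$ containing $x$. It determines $B_n(x)$ for all $n\le e^{\sqrt u}$. Put
\[
\Theta(v)=\big(v+\log\mathsf N(v^{3d+2})\big)^2.
\]
The next lemma says that $T^ux$ is nearly independent of the targets far beyond time $u$, and of the returns well before time $u$.

\begin{lem}\label{l:beta}
We have $\beta(Q_u,u)\ll e^{-\tau u/2}$. If $u\ge\Theta(v)$, then
\[
\beta\big((Q_u,\xi_1,\dots,\xi_v),u\big)\ll1/v.
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:beta}, as $Q_u$ takes $e^{O(\sqrt u)}$ values.

For the second, let $m=v^{3d+2}$. There are at most $v(5v^3)^d$ sets $T^{-n}B$ with $n\le v$ and $B$ a value of $B_n$. Approximate each of them, within measure $1/m$, by a union of at most $\mathsf N(m)$ hyperrectangles. Refine $\cQ_{\lfloor e^{\sqrt u}\rfloor}$ by cutting along all faces of these hyperrectangles. The new grid has $e^{O(\sqrt u)}$ cells, because $u\ge\Theta(v)$. Outside a set of measure $\delta\le v(5v^3)^d/m\ll1/v$, the vector $(Q_u,\xi_1,\dots,\xi_v)$ agrees with a function that is constant on these cells. By \eqref{eq:beta}, the distance in question is at most $2\delta+e^{O(\sqrt u)-\tau u}\ll1/v$.
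\end{proof}

We next estimate the Laplace transform of the number of visits to fixed targets.

\begin{lem}\label{l:laplace}
There is $\lambda_0>0$ with the following property. Let $\ell\ge0$ and $\eta=e^{-\tau\ell/2}$. Let $B_{u+1},\dots,B_v$ be fixed hyperrectangles such that $q_n=\mu(B_n)\le e^{-\tau\ell}$ and $B_m\cap T^{-(n-m)}B_n=\emptyset$ for $0<n-m\le\ell$. Put $V=\sum_nq_n$ and $Y=\sum_n(\one_{B_n}\circ T^n-q_n)$. Then, for $|\lambda|\le\lambda_0$,
\[
\log\int e^{\lambda Y}\dif\mu=\tfrac12\lambda^2V\big(1+O(|\lambda|+\eta)\big).
\]
If $F$ is the preimage of a Borel set under $T^{v+1}$ and $\mu(F)>0$, the same holds for $\mu(\,\cdot\mid F)$, with an additional error $O(|\lambda|)$.
\end{lem}

\begin{proof}
Let $\delta=0$ and $F=[0,1]^d$ in the first case, and let $\delta=1$ in the second. Assume $|\lambda|\le\min(1,\tau/2)$. Put $z=e^\lambda-1$, $\zeta_n=\one_{B_n}\circ T^n$ and
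\[
G_n=\one_F\prod_{m=n}^v(1+z\zeta_m),\qquad Z_n=\int G_n\dif\mu,\qquad w_n=\frac1{Z_{n+1}}\int\zeta_nG_{n+1}\dif\mu.
\]
Then $0\le w_n\le1$ and $Z_n=(1+zw_n)Z_{n+1}$. Hence $Z_{m+1}\le e^{\tau(m-n)/2}Z_{n+1}$ for $m\ge n$. Since $G_{n+1}=\one_F+z\sum_{m>n}\zeta_mG_{m+1}$, we have
\[
(w_n-q_n)Z_{n+1}=\int(\zeta_n-q_n)\one_F\dif\mu+z\sum_{m>n}\int(\zeta_n-q_n)\zeta_mG_{m+1}\dif\mu.
\]
By \eqref{eq:mix}, the first integral has modulus at most $\delta C_0e^{-\tau(v-n)}Z_{v+1}$, and the integral with index $m$ has modulus at most $C_0e^{-\tau(m-n)}w_mZ_{m+1}$. If $m-n\le\ell$, then $\zeta_n\zeta_m=0$, so the latter integral equals $-q_nw_mZ_{m+1}$. Therefore
\[
|w_n-q_n|\le\delta C_0e^{-\tau(v-n)/2}+|z|\sum_{m>n}a_{m-n}w_m,
\]
where $a_j=e^{-\tau\ell+\tau j/2}$ for $j\le\ell$ and $a_j=C_0e^{-\tau j/2}$ for $j>\ell$.

As $\sum_ja_j\ll\eta$, summing over $n$ gives $\sum_n|w_n-q_n|\ll\delta+\eta|\lambda|\sum_nw_n$. Insert $\sum_nw_n\le V+\sum_n|w_n-q_n|$. For small $\lambda_0$ we obtain
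\[
\sum_n|w_n-q_n|\ll\delta+\eta|\lambda|V.
\]
The logarithm to be estimated is
\[
\sum_n\log(1+zw_n)-\lambda V=\sum_n\big(\log(1+zq_n)-\lambda q_n\big)+O(\delta|\lambda|+\eta\lambda^2V).
\]
Finally, $\log(1+zq_n)-\lambda q_n=\frac12\lambda^2q_n(1+O(|\lambda|+q_n))$ and $q_n\le\eta$.
\end{proof}

We convert Laplace transforms into tail bounds in two standard ways. First, if $\log\E e^{\lambda Y}\ll\lambda^2V$ for $|\lambda|\le\lambda_0/2$, then Markov's inequality gives a constant $c$ with
\begin{equation}\label{eq:bernstein}
\PP\big(|Y|>c(\sqrt{Vy}+y)\big)\le2e^{-y}\qquad(y>0).
\end{equation}
Second, we have the following lower bound.

\begin{lem}\label{l:tilt}
For $0<a<\sqrt2$ there are $\varepsilon,b_0>0$ with the following property. If $b\ge b_0$ and a random variable $X$ satisfies $|\log\E e^{tbX}-bt^2/2|\le\varepsilon b$ for $0\le t\le2$, then $\PP(X\ge a)\ge e^{-b}$.
\end{lem}

\begin{proof}
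Choose $t$ and $\delta>0$ with $t-\delta=a$ and $t+\delta<\sqrt2$, and put $\varepsilon=\delta^2/8$. Let $\PP_t$ have density $e^{tbX}/\E e^{tbX}$. By Markov's inequality and the hypothesis at $t$ and $t\pm\delta$, each of the events $\{X>t+\delta\}$ and $\{X<t-\delta\}$ has $\PP_t$-probability at most $e^{-b\delta^2/2+2\varepsilon b}=e^{-b\delta^2/4}$. So for large $b$,
\[
\PP(X\ge a)\ge\tfrac12e^{-bt(t+\delta)}\E e^{tbX}\ge\tfrac12e^{-b(t+\delta)^2/2}\ge e^{-b}.\qedhere
\]
\end{proof}

We end the section by checking Condition C in the cases mentioned in the introduction.

\begin{lem}\label{l:examples}
Condition C holds in each of the following cases.
\begin{enumerate}
\item $d=1$, $\mu$ has no atoms, and $T$ is monotone on each element of a countable partition into intervals which has finite entropy $H$.
\item The system satisfies {\rm(II)--(V)}.
\end{enumerate}
\end{lem}

\begin{proof}
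In both cases $\mu$ has no atoms and $T$ is continuous almost everywhere. Fix $n\le m$ and a hyperrectangle $R$. By monotonicity of $\mathsf N$ we may assume that $m$ is large.

(1) There are at most $e^{(H+1)m^2}$ intervals of the partition with measure at least $e^{-(H+1)m^2}$. By Markov's inequality, the other intervals have total measure at most $m^{-2}$. So, outside a set of measure $1/m$, the points $x,\dots,T^{n-1}x$ follow one of at most $e^{(H+1)m^3}$ itineraries. The points of $T^{-n}R$ with a given itinerary form an interval.

(2) We may assume that $L\le1$ and $\alpha\le1$. H\"older's inequality gives $\mu(F)\ll\lm^d(F)^{1-1/q}$. So by (IV) and (V), some $m^{O(1)}$ of the $U_i$ cover all but a set of $\mu$-measure $m^{-3}$. Up to measure $m^{-2}$, the set $T^{-n}R$ is therefore a union of $e^{O(m\log m)}$ sets $E=J_n\cap T^{-n}R$, where $J_j=U_{i_0}\cap\dots\cap T^{-(j-1)}U_{i_{j-1}}$ and $J_0$ is the whole cube.

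Each $J_j$ is open, and $T^j$ is continuous on it. By considering the first time at which a boundary point of $E$ leaves the itinerary, we get
\[
\partial E\subset(J_n\cap T^{-n}\partial R)\cup\bigcup_{j<n}(J_j\cap T^{-j}\partial U_{i_j}).
\]
Let $\delta=e^{-m^2}$. By (IV), each $\partial U_i$ is covered by $O(\delta^{\alpha-d})$ balls of radius $\delta$, and the same holds for the part of $\partial R$ in the cube. By (III), $\partial E$ is then covered by $O(m\delta^{\alpha-d})$ sets of diameter at most $2L^{-m}\delta$.

Partition $[0,1]^d$ into $e^{O(m^2)}$ equal cubes of side comparable to $L^{-m}\delta$. The cubes meeting some $\partial E$ have total volume at most $e^{O(m\log m)}\delta^\alpha$, and hence $\mu$-measure at most $m^{-2}$. Any other cube is contained in, or disjoint from, each $E$. Taking for $W$ the union of the cubes contained in some $E$, we get $\mathsf N(m)\le e^{O(m^2)}$.
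\end{proof}

\section{Proof of Theorem \ref{t:main}}

For $D\subset\N$ put
\[
\Phi(D)=\sum_{n\in D}q_n,\qquad Y(D)=\sum_{n\in D}(\xi_n-q_n).
\]
Write $\Phi_N^D$ and $Y_N^D$ for these sums over $D\cap[1,N]$, and omit $D$ when $D=\N$. By Lemma \ref{l:freeze}, almost everywhere
\begin{equation}\label{eq:reduce}
\Psi_N=\Phi_N+O(1),\qquad S_N-\Psi_N=Y_N+O(1).
\end{equation}

The convergence part needs only Condition A. For $a>0$, the event $\{\Phi_n\le a\}$ is a union of cells of $\cQ_n$. So by \eqref{eq:beta},
\[
\sum_n\int_{\{\Phi_n\le a\}}\xi_n\dif\mu\le\sum_n\Big(\int_{\{\Phi_n\le a\}}q_n\dif\mu+C_0(5n^3)^de^{-\tau n}\Big)\le a+O(1).
\]
Thus $\sum_n\xi_n<\infty$ almost everywhere on the set where $\Phi_N$ is bounded. This proves the first assertion of Theorem \ref{t:main}, and also Theorem \ref{t:mixing}(1).

\subsection{Decoupling along admissible sets}

A deterministic union $\Sigma$ of integer intervals $\Sigma_s=(u_s,v_s]$, $s\ge1$, is called \emph{admissible} if
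\[
2\le u_s<v_s\le e^{\sqrt{u_s}},\qquad u_{s+1}\ge\Theta(v_s).
\]
Finitely many integers never affect our almost sure estimates, so we freely discard finitely many initial intervals in order to achieve this.

Fix an admissible $\Sigma$. Enlarge the probability space by independent uniform variables $\upsilon_1,\upsilon_2,\dots$, independent of $x$. Put $H_s=(Q_{u_s},\xi_1,\dots,\xi_{v_{s-1}})$, with $v_0=0$, and consider the filtration
\[
\cH_s=\sigma(H_s,\upsilon_1,\dots,\upsilon_{s-1}).
\]
The targets $B_n$ with $n\le v_s$ are determined by $H_s$. Let $\nu_s$ be the law of $(\one_{B_n(x)}(T^ny))_{n\in\Sigma_s}$ when $x$ is frozen and $y$ has law $\mu$.

By Lemma \ref{l:beta}, for $s\ge2$ the conditional law of $(\xi_n)_{n\in\Sigma_s}$ given $H_s$ is at expected total variation distance $O(1/v_{s-1})$ from $\nu_s$. Using $\upsilon_s$ to realize a maximal coupling, we obtain an $\cH_{s+1}$-measurable vector $(\xi'_n)_{n\in\Sigma_s}$ whose conditional law given $\cH_s$ is exactly $\nu_s$. It differs from $(\xi_n)_{n\in\Sigma_s}$ with probability $O(1/v_{s-1})$. Since $v_s\ge v_{s-1}^2$, almost surely
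\begin{equation}\label{eq:coupled}
\xi'_n=\xi_n\quad\text{for all large }n\in\Sigma.
\end{equation}
Define $Y'(D)$ as $Y(D)$, with $\xi'$ in place of $\xi$. Call a random set $D\subset\Sigma$ \emph{predictable} if each event $\{n\in D\}$ is a union of cells of $\cQ_n$.

\begin{lem}\label{l:predictable}
Let $D\subset\Sigma\cap[n_0,\infty)$ be predictable, with $\Phi(D)\le V$ for a constant $V$. Let $s\ge1$ and $|\lambda|\le\lambda_0/2$. On the event that $D$ misses $\Sigma_1,\dots,\Sigma_{s-1}$,
\[
\log\E\big[e^{\lambda Y'(D)-\lambda^2\Phi(D)/2}\mid\cH_s\big]=O\big(\lambda^2V(|\lambda|+\eta_{n_0})\big).
\]
\end{lem}

\begin{proof}
The sum $Y'(D)$ converges almost surely, since $\E\sum_{n\in D}\xi'_n=\E\Phi(D)\le V$. The set $D\cap\Sigma_i$ is $\cH_i$-measurable. Apply Lemma \ref{l:laplace} with $\ell=\ell_{n_0}$, taking empty targets outside $D$. For $|\lambda|\le\lambda_0$ this gives
\[
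L_i(\lambda):=\log\E\big[e^{\lambda Y'(D\cap\Sigma_i)}\mid\cH_i\big]=\tfrac12\lambda^2\Phi(D\cap\Sigma_i)\big(1+O(|\lambda|+\eta_{n_0})\big).
\]
The products $M_k(\lambda)=\prod_{i=s}^ke^{\lambda Y'(D\cap\Sigma_i)-L_i(\lambda)}$ form a martingale whose conditional mean given $\cH_s$ is $1$. It is bounded in $L^2$, because $M_k(\lambda)^2\le e^{O(V)}M_k(2\lambda)$. Hence its limit also has conditional mean $1$. It remains to sum the estimate for $L_i(\lambda)$.
\end{proof}

\subsection{Upper estimate along an admissible set}

Put $\varphi(t)=\sqrt{2t\log\log(t+16)}$.

\begin{lem}\label{l:upper}
There is a constant $\kappa$, equal to $1$ if $\ell_n\to\infty$, such that for every admissible $\Sigma$ and every $\varepsilon>0$, almost surely
\[
|Y_N^\Sigma|\le(\kappa+\varepsilon)\varphi(\Phi_N^\Sigma)+O(1).
\]
\end{lem}

\begin{proof}
Fix $n_0$, remove from $\Sigma$ the integers below $n_0$, and replace $\xi$ by $\xi'$. This changes $Y_N^\Sigma$ and $\Phi_N^\Sigma$ by $O(1)$. For integers $t\ge0$ let
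\[
D_t=\{n\in\Sigma:\Phi_n^\Sigma\le t\},\qquad f(t)=Y'(D_t).
\]
These sets are predictable, with $\Phi(D_t)\le t$ and $\Phi(D_{t'}\setminus D_t)\le t'-t+1$ for $t'>t$. By Lemma \ref{l:predictable},
\[
\log\E e^{\lambda f(t)}\le\tfrac12\lambda^2t\big(\kappa_0^2+O(|\lambda|)\big),\qquad\text{where }1\le\kappa_0=1+O(\eta_{n_0}).
\]
By the same lemma, \eqref{eq:bernstein} applies to $f(t')-f(t)$ with $V=2(t'-t)$.

Fix $1<\rho<2$ and put $m_j=\lfloor\rho^j\rfloor$. Markov's inequality with $\lambda=\pm\kappa_0^{-1}\sqrt{2\log j/m_j}$ gives
\[
\PP\Big(|f(m_j)|>(1+\varepsilon)\kappa_0\sqrt{2m_j\log j}\Big)\le2j^{-1-2\varepsilon+o(1)},
\]
which is summable.

Let $k\ge0$ be least with $2^k\ge m_{j+1}-m_j$. For $0\le i\le k$, divide $[m_j,m_j+2^k]$ into $2^i$ equal intervals, and apply \eqref{eq:bernstein} to the increment of $f$ over each of them, with $y=2\log j+i$. The total exceptional probability is at most $\sum_i2^{i+1}e^{-i}j^{-2}\ll j^{-2}$. Any $f(t)-f(m_j)$ with $m_j\le t\le m_{j+1}$ is a sum of at most one increment from each level. So almost surely, for large $j$, it is bounded by a deterministic constant times
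\[
\sum_{i=0}^k\Big(\sqrt{2^{k-i}(\log j+i)}+\log j+i\Big)\ll\sqrt{(\rho-1)m_j\log j}+j^2.
\]
Since $\log\log m_j\sim\log j$, letting $\varepsilon\to0$ and $\rho\to1$ gives $\limsup_t|f(t)|/\varphi(t)\le\kappa_0$ almost surely.

If $t=\lfloor\Phi_N^\Sigma\rfloor\ge1$, then $D_{t-1}\subset\Sigma\cap[1,N]\subset D_{t+1}$. As $\xi'_n\ge0$, it follows that
\[
f(t-1)-3\le Y'(\Sigma\cap[1,N])\le f(t+1)+3.
\]
If $t=0$, the middle term has modulus at most $|f(1)|+2$. This proves the lemma with $\kappa=\kappa_0$. When $\ell_n\to\infty$, let $n_0\to\infty$ to get $\kappa=1$.
\end{proof}

\subsection{Lower estimate}

In this subsection we assume Condition C and $|\br_n|\to0$. There is then an integer $A\ge2$ with $\Theta(v)\le v^A$ for $v\ge2$. Put $b_k=2^{A^k}$, and call the intervals $I_k=(b_k,b_{k+1}]$ \emph{blocks}. We have $b_{k+1}\ge\Theta(b_k)$, and $b_{16k}\le e^{\sqrt{b_k}}$ for large $k$. Therefore:
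\begin{equation}\label{eq:adm}
\begin{gathered}
\text{a union of intervals }(b_k,b_{k'}]\text{ with }k<k'\le16k\text{ is admissible}\\
\text{if any two of them are separated by at least one block.}
\end{gathered}
\end{equation}

Fix $\theta\ge2$ and define
\[
E_j=\{n:\theta^j<\Phi_n\le\theta^{j+1}\},\qquad\Delta_j=\theta^{j+1}-\theta^j+1,\qquad y_j=\sqrt{\Delta_j\log j}.
\]
We have $E_j\subset(\theta^j,\infty)$ and $\Phi(E_j)\le\Delta_j$. If $\Phi_N>\theta^{j+1}$ for some $N$, then also $\Phi(E_j)\ge\Delta_j-2$.

\begin{lem}\label{l:lower}
Almost everywhere on $\{\Phi_N\to\infty\}$, we have $\limsup_j\pm Y(E_j)/y_j\ge\sqrt2$.
\end{lem}

\begin{proof}
Our Laplace estimates hold for both signs of $\lambda$, so it is enough to treat the plus sign. Fix $0<a<\sqrt2$. We use Lemma \ref{l:tilt} with $b=\log j$ and $X=Z/y_j$, in the following form. If
\begin{equation}\label{eq:star}
\log\E e^{\lambda Z}=\tfrac12\lambda^2\Delta_j+o(\log j)\quad\text{uniformly for }0\le\lambda\le2\sqrt{\log j/\Delta_j},
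\end{equation}
then $\PP(Z\ge ay_j)\ge1/j$ for $j\ge j_0$. In both applications below, the error in \eqref{eq:star} is
\[
O\big(\lambda^2\Delta_j(\lambda+\eta_{\lfloor\theta^j\rfloor})+\lambda\big),
\]
so that $j_0$ is deterministic.

Put $c_s=b_{4^s}$. Call $j$ \emph{short} if $\Phi_{c_s}\le\theta^j$ and $\Phi_{c_{s+2}}>\theta^{j+1}$ for some $s$. We split the set $\{\Phi_N\to\infty\}$ into two parts.

\smallskip
\noindent\textit{Case 1: $\sum_{j\ \mathrm{short}}1/j=\infty$.} By \eqref{eq:adm}, the intervals $(c_s,c_{s+2}]$ with $s$ in a given residue class modulo $3$ form an admissible set. Take one of these three sets, and relabel its intervals as $\Sigma_s=(u_s,v_s]$. Let
\[
\mathcal J_s=\{j\ge j_0:\Phi_{u_s}\le\theta^j,\ \Phi_{v_s}>\theta^{j+1}\}.
\]
Given $\cH_s$, the set $\mathcal J_s$ and the intervals $E_j\subset\Sigma_s$ with $j\in\mathcal J_s$ are fixed, and $\xi'$ has law $\nu_s$ on $\Sigma_s$.

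Call $j\in\mathcal J_s$ successful if $Y'(E_j)\ge ay_j$. Under $\nu_s$, the event that no larger element of $\mathcal J_s$ is successful depends only on the orbit after time $\max E_j$. Conditionally on this event, $Y'(E_j)$ satisfies \eqref{eq:star} by the second part of Lemma \ref{l:laplace}. Going through $\mathcal J_s$ in decreasing order, we get
\[
\PP(\text{some }j\in\mathcal J_s\text{ is successful}\mid\cH_s)\ge1-\exp\Big(-\sum_{j\in\mathcal J_s}\frac1j\Big).
\]
By L\'evy's form of the Borel--Cantelli lemma \cite[Theorem 12.15]{Williams}, an adapted sequence of events occurs infinitely often almost surely on the set where the sum of its conditional probabilities diverges. So there are almost surely infinitely many successes on $\{\sum_s\sum_{j\in\mathcal J_s}1/j=\infty\}$. At each point of Case 1 this sum diverges for one of the three admissible sets. By \eqref{eq:coupled}, we get $Y(E_j)\ge ay_j$ infinitely often, almost everywhere in Case 1.

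\smallskip
\noindent\textit{Case 2: $\sum_{j\ \mathrm{short}}1/j<\infty$.} Here $\Phi_N$ grows so slowly that we can insert gaps of negligible mass.

Let $L_s=\log_\theta\Phi_{c_s}$, which tends to infinity. If $L_{s+1}\ge2L_s$, then every integer in $[L_s,2L_s-1)$ is short, and the reciprocals of these integers have sum at least $1/2$ when $s$ is large. In Case 2 this can happen for only finitely many $s$. Hence
\begin{equation}\label{eq:slow}
\log(2+\Phi_{c_{s+1}})=O(2^s).
\end{equation}

On the whole space, put $\delta_k=\log(1+\Phi_{b_{k+1}})-\log(1+\Phi_{b_k})$. The sum of $\delta_k$ over $4^s\le k<2\cdot4^s$ is at most $\log(2+\Phi_{c_{s+1}})$. So there is a deterministic $k_s$ in this range with
\[
\int\frac{\delta_{k_s}}{\log(2+\Phi_{c_{s+1}})}\dif\mu\le4^{-s}.
\]
It follows that $\sum_s2^s\delta_{k_s}/\log(2+\Phi_{c_{s+1}})$ is finite almost everywhere. By \eqref{eq:slow}, $\sum_s\delta_{k_s}<\infty$ almost everywhere in Case 2.

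Let $G=\bigcup_sI_{k_s}$, and let $\Sigma$ be the union of the intervals
\[
\Sigma_s=(u_s,v_s]=(b_{k_{s-1}+1},b_{k_s}].
\]
Both sets are admissible by \eqref{eq:adm}, and together they contain all large integers. Note that $c_s\le v_s<c_{s+1}$. Since $\Phi(I_k\cap[1,N])\le(e^{\delta_k}-1)(1+\Phi_N)$, we have $\Phi_N^G=o(\Phi_N)$ almost everywhere in Case 2. Applying Lemma \ref{l:upper} to $G$, we obtain there
\begin{equation}\label{eq:gap}
Y(E_j\cap G)=o(y_j),\qquad\Delta_j-\Phi(E_j\cap\Sigma)=o(\Delta_j).
\end{equation}

Take the coupling associated with $\Sigma$, and adjoin independent standard Gaussian variables $g_j$, independent of everything else. On the whole space define
\[
Z_j=Y'(E_j\cap\Sigma)+g_j\sqrt{\Delta_j-\Phi(E_j\cap\Sigma)}.
\]
Almost surely $g_j=O(\sqrt{\log j})$. So by \eqref{eq:coupled} and \eqref{eq:gap}, $Z_j=Y(E_j)+o(y_j)$ almost surely in Case 2.

Call $j$ \emph{fresh} if one of the disjoint events
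\[
F_{j,s}=\{\theta^{j-1}<\Phi_{v_{s-1}}\le\theta^j<\Phi_{v_s}\}\in\cH_s
\]
occurs. On $F_{j,s}$, the set $E_j$ misses $[1,v_{s-1}]$, while every $E_{j'}$ with $j'\le j-2$ is contained in $[1,v_{s-1}]$. Thus, on $F_{j,s}$, the freshness of such a $j'$ and the value of $Z_{j'}$ are determined by $\cH_s$ and $g_{j'}$. Moreover, by Lemma \ref{l:predictable}, on $F_{j,s}$ the conditional law of $Z_j$ given $\cH_s$ and $(g_{j'})_{j'<j}$ satisfies \eqref{eq:star}.

Fix $j_1\ge j_0$, and let $j$ run through $j_1,j_1+2,j_1+4,\dots$. Let $C_j$ be the event that $j$ is fresh and no earlier fresh $j'$ of this progression has $Z_{j'}\ge ay_{j'}$. Summing over $s$, the previous paragraph gives
\[
\PP(C_j\cap\{Z_j\ge ay_j\})\ge\PP(C_j)/j.
\]
The events on the left are disjoint, so $\sum_j\one_{C_j}/j$ is finite almost surely. As $j_1$ is arbitrary, $Z_j\ge ay_j$ holds infinitely often almost surely on $\{\sum_{j\ \mathrm{fresh}}1/j=\infty\}$.

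It remains to check that this sum diverges in Case 2. Let $j$ be large and not short, and let $s$ be the last index with $\Phi_{c_s}\le\theta^j$. Then $\Phi_{c_{s+2}}\le\theta^{j+1}$, so $\theta^j<\Phi_{v_{s+1}}\le\theta^{j+1}$. Since $\Phi_N\to\infty$, this implies that $j+1$ is fresh. The integers that are not short have a divergent sum of reciprocals, and hence so do the fresh ones.

In both cases $\limsup_jY(E_j)/y_j\ge a$ almost everywhere. Let $a\to\sqrt2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:main}}

Define
\begin{equation}\label{eq:tower}
t_{k+1}=\big\lfloor e^{\sqrt{t_k}}\big\rfloor,
\end{equation}
with $t_1$ so large that the sequence increases and $t_{k+2}\ge e^{t_k}$ for all $k$. Under Condition B there is $p$ such that $\Theta(t_k)\le t_{k+p}$ for all large $k$. So the intervals $(t_k,t_{k+1}]$ with $k$ in a given residue class modulo $p+1$ form an admissible set. Adding the $p+1$ estimates from Lemma \ref{l:upper} and using \eqref{eq:reduce}, we get \eqref{eq:big-O}.

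Now assume Condition C and $|\br_n|\to0$, and work on $\{\Phi_N\to\infty\}$. Fix $J\ge2$. For $0\le i<J$, let $\Sigma^{(i)}$ be the union of the blocks $I_k$ with $k\not\equiv i\pmod J$. These sets are admissible by \eqref{eq:adm}, and each large integer lies in exactly $J-1$ of them. By Lemma \ref{l:upper} with $\kappa=1$ and the Cauchy--Schwarz inequality,
\[
(J-1)|Y_N|\le(1+\varepsilon)\sum_i\varphi\big(\Phi_N^{\Sigma^{(i)}}\big)+O(1)\le(1+\varepsilon)\sqrt{J(J-1)}\,\varphi(\Phi_N)+O(1).
\]
Letting $\varepsilon\to0$ and $J\to\infty$, we get
\begin{equation}\label{eq:sharp-upper}
\limsup_{N\to\infty}|Y_N|/\varphi(\Phi_N)\le1.
\end{equation}

Finally, let $N_j=\max\{n:\Phi_n\le\theta^j\}$. Then $Y_{N_{j+1}}=Y(E_j)+Y_{N_j}$ and $\varphi(\Phi_{N_j})\sim\sqrt{2\theta^j\log j}$. Lemma \ref{l:lower} and \eqref{eq:sharp-upper} give
\[
\limsup_{N\to\infty}\frac{\pm Y_N}{\varphi(\Phi_N)}\ge\sqrt{1-1/\theta}-\theta^{-1/2}.
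\]
Letting $\theta\to\infty$ and using \eqref{eq:reduce}, we obtain \eqref{eq:LIL}.\qed

\section{Proofs of Theorems \ref{t:mixing} and \ref{t:example}}

\subsection{Proof of Theorem \ref{t:mixing}}

Part (1) was proved at the start of Section 3. Take $\ell_n=0$, and let $P_k=(t_k,t_{k+1}]$, with $t_k$ as in \eqref{eq:tower}. Only $O(\log^*N)$ of these intervals meet $[1,N]$. The targets with indices in $P_k$ are determined by $Q_{t_k}$.

(2) For $k,t\ge1$ put $D_{k,t}=\{n\in P_k:\Phi_n-\Phi_{t_k}\le t\}$ and $y_{k,t}=2\log(2kt)$. Consider the event that
\[
|Y(D_{k,t})|>c\big(\sqrt{t\,y_{k,t}}+y_{k,t}\big)\quad\text{for some }t\ge1.
\]
If $T^{t_k}x$ were independent of $Q_{t_k}$, this event would have probability $O(k^{-2})$, by Lemma \ref{l:laplace} and \eqref{eq:bernstein}. By Lemma \ref{l:beta}, its actual probability is $O(k^{-2}+e^{-\tau t_k/2})$. So almost surely it occurs for only finitely many $k$.

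Put $\psi_k=\Phi(P_k\cap[1,N])$ and $y=\log(\Phi_N+\log^*N+2)$. Interpolating between integer values of $t$ as in Lemma \ref{l:upper}, we get
\[
|Y(P_k\cap[1,N])|\ll\sqrt{(\psi_k+1)y}+y.
\]
Summing over the $O(\log^*N)$ relevant $k$ and using the Cauchy--Schwarz inequality gives
\[
|Y_N|\ll\sqrt{\Phi_Ny\log^*N}+y\log^*N.
\]
Now (2) follows from \eqref{eq:reduce}.

(3) Either hypothesis implies $\limsup_k\Phi(P_k)>0$. For the second hypothesis, note that $(\log N,N]$ meets at most three of the $P_k$. Suppose that the conclusion fails. Then there are $c>0$, $n_0$ and a set $G$ of positive measure on which $\Phi(P_k)\ge c$ infinitely often and $\xi_n=0$ for all $n\ge n_0$.

Apply Lemma \ref{l:laplace} with a small fixed $\lambda<0$. It shows that a finite family of fixed targets of total measure at least $c$ is hit with probability at least $c'$, where $c'>0$ depends only on $c$ and the system.

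Given $\delta>0$, choose a finite union $W$ of hyperrectangles with $\mu(G\triangle W)\le\delta$. Take $k_0$ with $t_{k_0}\ge n_0$. Let $W_k$ be the set of $x\in W$ for which $k$ is the first index $\ge k_0$ with $\Phi(P_k)\ge c$. It is a union of cells of a refinement of $\cQ_{t_{k+1}}$ with $O_W(1)$ additional cuts. By \eqref{eq:beta},
\[
\mu\{x\in W_k:\xi_n(x)=1\text{ for some }n\in P_k\}\ge c'\mu(W_k)-O_W(e^{-\tau t_k/2}).
\]
The sets on the left are disjoint subsets of $W\setminus G$, and the $W_k$ cover $W\cap G$. Summing over $k$ and letting $k_0\to\infty$, we get $\delta\ge c'(\mu(G)-\delta)$. This is false for small $\delta$.\qed

\subsection{Proof of Theorem \ref{t:example}}

We construct the binary digits of a point as functions of an array of independent bits. The construction proceeds in rounds. In each round a hidden variable $H$ steers the digits, so that almost all returns of that round take place on one small event determined by $H$. The notation of this subsection is independent of the preceding ones.

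Let $\Omega=\{0,1\}^{\N\times\N_0}$ carry the fair product measure $\PP$. We call $\omega(i,n)$ the bit in \emph{row} $i$ at \emph{time} $n$. Let $\sigma$ be the shift in time, and let $\cF_n$ be generated by the bits at times $\ge n$. For a function $W$ on $\Omega$ write $W_n=W\circ\sigma^n$. We say that $W$ has \emph{range} $R$ if it depends only on times less than $R$.

We build a growing word of binary digits, each depending on finitely many bits, and we maintain the following property.
\begin{itemize}
\item[(P)] For every $i$ up to the current length, the first $i$ digits are uniformly distributed on $\{0,1\}^i$ and independent of $\cF_i$.
\end{itemize}
To \emph{pad} the word is to append the time $0$ bit of a row that has been neither used nor reserved. Padding preserves (P).

Each round $j\ge1$ consists of finitely many stages, at least one, followed by a closing step. The stages are numbered $k=1,2,\dots$ consecutively through all rounds, and $j(k)$ denotes the round containing stage $k$. We choose $j(k)$ in Step 5.

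At the start of a round, reserve infinitely many unused rows, leaving infinitely many others. Let $H$ be the sequence of their time $0$ bits, and let $H^{(a)}\in[0,2^a)$ be the integer whose binary digits are the first $a$ terms of $H$. Until the closing step we also maintain that the word is independent of $H$. This is true at the start of the round, and padding preserves it.

\smallskip
\noindent\textit{Step 1: a stage.} Consider stage $k$, in round $j$, and put $N_0=0$. Let $a=a_k$ be the maximum of $2j$, $N_{k-1}+1$, the length of the word, its range, and the number of rows used so far. Pad the word to length $a$, and call it $V$. Put $N=N_k=2^{2a-j}$.

From time $0$ bits of new rows, form two independent variables: $U$, uniform on $\mathbb Z/2^a\mathbb Z$, and a marker $M\in\{0,1\}$ with $\PP(M=1)=N^{-2}$. Let $\rho=\inf\{n\ge1:M_n=1\}$, and call $\omega$ \emph{active} if $N<\rho\le N^3$.

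We define $W\in\mathbb Z/2^a\mathbb Z$ as follows. If $\omega$ is not active, put $A=\emptyset$. If it is active, put
\[
A=\big\{W_n+e:\ a\le n\le N,\ V_n=V,\ e\in\{-1,0,1\}\big\}.
\]
Write down the list $U,U+1,\dots,U+2^a-1$, and move the elements of $A$ to the front, otherwise keeping the order. Let $W$ be the entry in position $H^{(a)}$, counting from $0$.

For active $\omega$ and $n\le N$ we have $\rho_n=\rho-n$. So $W$ is well defined by induction on $\rho$, and it has range $N^3+a$. Append the $a$ binary digits of $W$ to $V$.

To check (P), let $\mathcal K$ be generated by $\cF_a$ and the rows used for $U$ and $M$. The pair $(V,H)$ is independent of $\mathcal K$, and $V$ is independent of $H$. The list is determined by $V$ and $\mathcal K$. Hence $W$ is uniform given $V$ and $\mathcal K$. So $(V,W)$ is uniform and independent of $\cF_a$, which gives (P).

To check independence from $H$, add a constant $u$ to every $U_n$. This transformation preserves $\PP$ and fixes all $V_n$, $H_n$ and $M_n$. By induction on $\rho$, it adds $u$ to every $W_n$. Hence $W$ is uniform given $(V,H)$, and $(V,W)$ is independent of $H$.

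\smallskip
\noindent\textit{Step 2: closing a round.} Let $k$ be the last stage of round $j$, and put $R=N_k^3+a_k$. Release the reserved rows that were not used. Let $\Gamma_j$ consist of all coordinates with time less than $R$ in the rows used so far and in the rows $1,\dots,j$; these rows now count as used. Pad the word to length $R$, and add the padding coordinates to $\Gamma_j$.

The word is a uniformly distributed function $\{0,1\}^{\Gamma_j}\to\{0,1\}^R$, so every fibre has $2^{\#\Gamma_j-R}$ elements. Number the elements of each fibre, and append this number in binary. The new word is a bijective function of $\omega|_{\Gamma_j}$. It has range $R$, so (P) still holds.

\smallskip
\noindent\textit{Step 3: the map.} The sets $\Gamma_j$ increase to $\N\times\N_0$. Therefore the infinite word defines a measure preserving homeomorphism from $\Omega$ to $\{0,1\}^\N$ with the fair product measure. Let $\pi(\omega)\in[0,1]$ be the number with these binary digits. Put $T=\pi\circ\sigma\circ\pi^{-1}$, choosing one of the two expansions at each dyadic rational.

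Then $T$ preserves $\lm^1$ and is continuous outside the dyadic rationals. Moreover, $T^n\circ\pi=\pi\circ\sigma^n$ almost surely for all $n$. So (P) gives assertion (1), and in particular Condition A holds. Define
\[
r_n=2^{-2a_k}\qquad\text{for }N_{k-1}<n\le N_k.
\]
This sequence is non-increasing and tends to $0$.

\smallskip
\noindent\textit{Step 4: there are finitely many returns.} The radii with $N_{k-1}<n<a_k$ have sum at most $\sum_ka_k4^{-a_k}<\infty$. By Theorem \ref{t:mixing}(1), these times almost surely produce only finitely many returns.

For the times $a\le n\le N$ of stage $k$, we exclude three events.
\begin{itemize}
\item The event $W\in\{0,-1\}$ has probability $2^{1-a}$.
\item The event that $\omega$ is not active has probability at most $N^{-1}+e^{-N}$.
\item The event $\#\{a\le n\le N:V_n=V\}>2\cdot2^{a-j}$ has probability at most $2a2^{j-a}$. Indeed, the $V_n$ with $n\ge a$ are uniform and jointly independent of $V$, and $V_n,V_{n'}$ are independent when $|n-n'|\ge a$. So, given $V$, the count has mean at most $2^{a-j}$ and variance at most $2a2^{a-j}$, and Chebyshev's inequality applies.
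\end{itemize}
Since $a\ge2j$, the total probability is $O(a_k2^{-a_k/2})$. This is summable in $k$.

Suppose that none of these events occurs, and that $x=\pi(\omega)$ satisfies $|T^nx-x|\le2^{-2a}$ for some $a\le n\le N$. Almost surely, the integers with binary digits $(V,W)$ and $(V_n,W_n)$ then differ by at most $1$. As $W\notin\{0,-1\}$, this forces $V_n=V$ and $|W-W_n|\le1$. Hence $W\in A$. By the definition of $W$, this means that
\[
H^{(a)}<\#A\le6\cdot2^{a-j},
\]
and therefore $H^{(j)}<6$.

This last event is the same for all stages of round $j$, and it has probability at most $6\cdot2^{-j}$. So almost surely it occurs in only finitely many rounds. Each round has finitely many stages, and assertion (3) follows.

\smallskip
\noindent\textit{Step 5: the sum of the radii.} After stage $k$, at most $8a_k$ rows have been used. After a possible closing step, the length, the range and the number of used rows are all at most $N_k^c$, for an absolute constant $c$. Increasing $c$ if necessary, we get $N_{k+1}\le4^{N_k^c}$. Hence $\log^*N_k\le c_0k$ for an absolute constant $c_0$, whatever the lengths of the rounds.

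Since $N_k\ge2N_{k-1}$, stage $k$ contributes at least $2^{-j(k)-1}$ to $\sum_nr_n$. Put $\varepsilon_k=\sup_{N>k}g(N)/\log^*N$, which tends to $0$. For $N_k<N\le N_{k+1}$ we have
\[
\sum_{n\le N}r_n\ge k\,2^{-j(k)-1},\qquad g(N)\le2c_0\varepsilon_kk.
\]
Choose $j(k)$ to increase to infinity so slowly that $2^{-j(k)}\ge4c_0\varepsilon_k$ for all large $k$. This gives assertion (2).\qed

\end{document}
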